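\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\qbinom}[2]{\begin{bmatrix} #1 \\ #2 \end{bmatrix}_q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}

\title[Overpartitions, lattice paths, and a $q$-difference equation]
{Overpartitions, lattice paths, and a $q$-difference equation:
a short proof of the Corteel--Mallet theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Corteel and Mallet proved that three families of overpartitions, defined
by multiplicities, by successive ranks and by Durfee dissections, are
equinumerous with a family of lattice paths. We give a short,
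self-contained proof. The paths, the ranks and the dissections obey one
recurrence. The multiplicities are reached through a $q$-difference
equation in the variable that marks overlined parts, which comes from
counting the ways to overline a fixed partition. The proof needs no
well-poised series, no Bailey pairs and no iterative algorithm on parts or
peaks.
\end{abstract}

\maketitle

\section{Introduction}

The Rogers--Ramanujan identities are the case $k=2$ of a theorem of Gordon
\cite{Go}, to which Andrews added two further families of partitions
\cite{An72,An79}.

\begin{theorem}[Gordon, Andrews]\label{classical}
For $1\le i\le k$, each of the following conditions is satisfied by the
same number of partitions of $n$:
\begin{itemize}
\item no part is congruent to $0$ or $\pm i$ modulo $2k+1$;
\item $\lambda_m-\lambda_{m+k-1}\ge2$ for all $m$, and fewer than $i$
parts equal $1$;
\item every successive rank belongs to $[2-i,2k-i-1]$;
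\item the rows are exhausted by $i-1$ successive Durfee squares and then
$k-i$ successive Durfee rectangles.
\end{itemize}
\end{theorem}

Burge \cite{Bu1,Bu2} related such families by recursive correspondences,
which were recast in terms of lattice paths in \cite{AB,Br}. Lovejoy
\cite{Lo} found analogues of Gordon's theorem for overpartitions. Corteel
and Mallet brought these two lines of work together in the following
result, whose terms are explained in Sections 2 and 3.

\begin{theorem}[{\cite[Theorem 1.4]{CM}}]\label{main}
Let $1\le i\le k$ and $n,j\ge0$. The following four numbers are equal.
\begin{itemize}
\item $\overline B_{k,i}(n,j)$, which counts the overpartitions $\lambda$
of $n$ having $j$ overlined parts and fewer than $i$ parts of size $1$,
in which each difference $\lambda_m-\lambda_{m+k-1}$ is at least $1$ when
$\lambda_{m+k-1}$ is overlined and at least $2$ when it is not.
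\item $\overline C_{k,i}(n,j)$, which counts the overpartitions of $n$
having all successive ranks in $[2-i,2k-i-1]$ and $j$ non-overlined
entries in the bottom row of the Frobenius representation.
\item $\overline D_{k,i}(n,j)$, which counts the overpartitions of $n$
having $j$ overlined parts and a dissection into $i-1$ Durfee squares and
then $k-i$ Durfee rectangles, the first of these $k-1$ figures being
generalized.
\item $\overline E_{k,i}(n,j)$, which counts the paths satisfying the
special $(k,i)$-conditions and having major index $n$ and $j$ South steps.
\end{itemize}
\end{theorem}

They also found the common generating function. As usual,
$(x)_\infty=\prod_{m\ge0}(1-xq^m)$ and
$(x)_n=(x)_\infty/(xq^n)_\infty$ for $n\in\Z$.

\begin{theorem}[{\cite[Theorem 1.5]{CM}}]\label{gf}
For $1\le i\le k$,
\[
\sum_{n,j\ge0}\overline E_{k,i}(n,j)a^jq^n=
\frac{(-aq)_\infty}{(q)_\infty}\sum_{n\in\Z}(-1)^na^n
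q^{kn^2+(k-i+1)n}\frac{(-1/a)_n}{(-aq)_n}.
\]
\end{theorem}

In \cite{CM}, Theorem \ref{gf} is obtained first, by solving recurrences
for the paths and applying the $q$-Gauss sum. The equality
$\overline B=\overline E$ is then deduced from Andrews' $q$-difference
equations for the well-poised series $H_{k,i}$ and $J_{k,i}$
\cite[Chapter 7]{An76}; an extension of Burge's algorithm is also
sketched. The equality $\overline D=\overline E$ is proved with the Bailey
lattice, and again with an algorithm that moves peaks, while
$\overline C=\overline E$ comes from a bijection with several cases.
Well-poised series also underlie the extensions to even moduli \cite{CLM}
and to overpartition pairs \cite{LM}. For a closely related family, Chen,
Sang and Shi \cite{CSS} pass from multiplicities to a multiple series by
three bijections on Gordon markings, and Shi \cite{Shi} builds on these to
reach lattice paths.

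We show that Theorem \ref{main} needs none of this machinery. The usual
way to treat multiplicity conditions is to introduce a variable $x$ for the
number of parts and replace $x$ by $xq$. But the number of parts has no
obvious counterpart for the ranks or the paths. We shift instead the
variable $a$ that marks $j$, which all four families already carry. This
leads to the system
\begin{equation}\label{star}
\begin{gathered}
(1+a)F_i(a/q)=(1+a^2)F_i(a)+aF_{i-1}(a)+aF_{i+1}(a),\\
F_i(-1)=1\qquad(1\le i\le k),
\end{gathered}
\end{equation}
where $F_0$ stands for $-aF_1$ and $F_{k+1}$ for $F_k$. It has a unique
solution. The main point is Lemma \ref{key}, which verifies \eqref{star}
directly from the multiplicity conditions. We have not found this argument
in the literature; the ingredients that have a history are credited where
they occur. The only results we quote are the two textbook properties of
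Gaussian polynomials stated in Section 2.

Section 2 fixes the definitions. Section 3 gives a recurrence for the paths
and shows that \eqref{star} characterizes their generating functions.
Theorem \ref{gf} follows there as a by-product and is not used afterwards.
Sections 4, 5 and 6 prove that $\overline C$, $\overline B$ and
$\overline D$ equal $\overline E$. Section 7 contains closing remarks.

\section{Definitions and notation}

The combinatorial notions are those of \cite{CM}. An \emph{overpartition}
is a partition, written in non-increasing order, in which the last part of
each size may be overlined. We write $f_\ell$ for the number of parts of
size $\ell$. Of these, $e_\ell\in\{0,1\}$ are overlined and
$g_\ell=f_\ell-e_\ell$ are not.

The \emph{Frobenius representation} \cite{CL} identifies the
overpartitions of $n$ with the arrays
\[
\begin{pmatrix}x_1&\cdots&x_N\\ y_1&\cdots&y_N\end{pmatrix},
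\qquad N+\sum_{r=1}^N(x_r+y_r)=n,
\]
where $x_1>\dots>x_N\ge0$, $y_1\ge\dots\ge y_N\ge0$, and the \emph{first}
occurrence of each value in the bottom row may be overlined. The $r$th
\emph{successive rank} is
\[
x_r-y_r-\#\{s>r: y_s\text{ is not overlined}\}.
\]
Thus $\overline C_{k,i}(n,j)$ is a number of arrays, and we work only with
the arrays.

To dissect an overpartition, draw its overlined parts as the top rows and
its other parts below them, each group in non-increasing order. The
\emph{generalized Durfee square} has as its size the largest $N$ with
\[
\#\{\text{overlined parts}\}+\#\{\text{non-overlined parts}\ge N\}\ge N.
\]
It occupies the first $N$ rows, which include all the overlined ones. For
an ordinary partition it is the usual Durfee square. A (generalized)
\emph{Durfee rectangle} of size $N$ has $N$ columns and $N+1$ rows, with
nothing to the right of its last row. That is, it consists of the
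(generalized) Durfee square, of size $N$, and the next row, which is
required to be a non-overlined part equal to $N$.\footnote{That the last
row of a generalized rectangle is non-overlined is implicit in \cite{CM}:
it is what formula (2.1) of that paper counts. The point arises only for
$i=1$.} The empty partition has a square and a rectangle of size $0$. The
overpartitions counted by $\overline D_{k,i}(n,j)$ are those from which one
can remove in turn the rows of $i-1$ squares and then the rows of $k-i$
rectangles, leaving nothing.

The Gaussian polynomial $\qbinom Nr=(q)_N/((q)_r(q)_{N-r})$ generates the
partitions with at most $r$ parts, each at most $N-r$, and it satisfies
\begin{equation}\label{qbin}
\sum_{r=0}^N\qbinom Nr q^{\binom r2}a^{N-r}=\prod_{m=0}^{N-1}(a+q^m);
\end{equation}
see \cite[Theorems 3.1 and 3.3]{An76}. We put
\[
w_N=w_N(a)=q^{\binom{N+1}2}\prod_{m=0}^{N-1}(a+q^m).
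\]
Directly from this product,
\begin{equation}\label{w}
w_{N+1}=q^{N+1}(a+q^N)w_N,\qquad (1+a)w_N(a/q)=(1+aq^{-N})w_N(a).
\end{equation}

From now on $k$ is fixed. In every generating function $q$ marks $n$ and
$a$ marks $j$. These series lie in $\Z[a][[q]]$, and identities involving
$a/q$ are read in $\Z((q))[[a]]$.

\section{Paths and the $q$-difference equation}

A \emph{path} runs in the first quadrant from the $y$-axis to the $x$-axis
with steps $NE=(1,1)$, $SE=(1,-1)$, $S=(0,-1)$ and $E=(1,0)$. A South step
$S$ must directly follow a step $NE$, a step $E$ must lie on the $x$-axis,
and the last step, if there is one, must be $SE$ or $S$. A \emph{peak} is a
vertex entered by $NE$ and left by $SE$ or $S$. The \emph{major index} is
the sum of the abscissas of the peaks. The \emph{special
$(k,i)$-conditions} require the path to start at height $k-i$ and to stay
strictly below height $k$. Let $\cE_i(a)$ be the generating function of
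these paths, and $\cE_{i,N}$ that of the ones with $N$ peaks.

Define $u_1(N),\dots,u_k(N)$ by $u_i(0)=1$ and, for $N\ge1$,
\begin{align}
u_1(N)&=q^Nu_2(N),\label{R1}\\
(1+q^{2N})u_i(N)&=u_i(N-1)+q^N\bigl(u_{i-1}(N)+u_{i+1}(N)\bigr)
\quad(2\le i\le k),\label{R2}
\end{align}
where $u_{k+1}=u_k$. For each $N\ge1$ this is a linear system for the
$u_i(N)$ whose matrix is congruent to the identity modulo $q$. It therefore
has exactly one solution, in $\Z[[q]]$ or in any field containing
$\Z[[q]]$. With $u_i(-1)=0$, both equations also hold for $N=0$.

\begin{proposition}\label{paths}
We have $\cE_{i,N}=w_Nu_i(N)$.
\end{proposition}

The proof is the first-step decomposition of \cite{AB} and
\cite[Section 3]{CM}, without auxiliary series. Recurrences of this shape,
with the same uniqueness argument, are used for other paths in \cite{HNSS}.

\begin{proof}
A path without peaks has only $SE$ steps, so $\cE_{i,0}=1$. Let $N\ge1$ and
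put $\cE_{k+1,N}=\cE_{k,N}$. A path that does not begin with $NE$ begins
with $SE$ if $i<k$ and with $E$ if $i=k$. Deleting that step moves every
peak one unit to the left, so these paths contribute $q^N\cE_{i+1,N}$. For
$i=1$ there are no other paths. For $i\ge2$ there are three more
beginnings.
\begin{itemize}
\item $NE,S$. Deleting both steps removes a peak of abscissa $1$ and moves
the others by one unit. The contribution is $aq^N\cE_{i,N-1}$.
\item $NE,SE$. Now the other peaks move by two units, and the contribution
is $q^{2N-1}\cE_{i,N-1}$.
\item $NE,NE$. Deleting the first step leaves an arbitrary path counted by
$\cE_{i-1,N}$ that begins with $NE$. The contribution is
$q^N(\cE_{i-1,N}-q^N\cE_{i,N})$.
\end{itemize}
Hence $\cE_{1,N}=q^N\cE_{2,N}$ and, for $2\le i\le k$,
\[
(1+q^{2N})\cE_{i,N}=q^N(a+q^{N-1})\cE_{i,N-1}
+q^N(\cE_{i-1,N}+\cE_{i+1,N}).
\]
By \eqref{w}, the quotients $\cE_{i,N}/w_N$ satisfy \eqref{R1} and
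\eqref{R2}.
\end{proof}

\begin{proposition}\label{char}
The series $\cE_1,\dots,\cE_k$ form the only solution of \eqref{star} in
$\Z[a][[q]]$.
\end{proposition}

\begin{proof}
We have $\cE_i=\sum_Nw_Nu_i(N)$, and $w_N(-1)=0$ for $N\ge1$, so
$\cE_i(-1)=1$. Put $T_i=\sum_Nq^{-N}w_Nu_i(N)$. For $i\ge2$, multiply
\eqref{R2} by $q^{-N}w_N$ and sum over $N\ge0$. The first identity in
\eqref{w} gives
\[
T_i+\sum_Nq^Nw_Nu_i(N)=\sum_N(a+q^N)w_Nu_i(N)+\cE_{i-1}+\cE_{i+1},
\]
that is, $T_i=a\cE_i+\cE_{i-1}+\cE_{i+1}$. This holds for $i=1$ too, since
$T_1=\cE_2$ by \eqref{R1} and $\cE_0=-a\cE_1$ by convention. The second
identity in \eqref{w} gives $(1+a)\cE_i(a/q)=\cE_i+aT_i$, and \eqref{star}
follows.

Now let $(H_1,\dots,H_k)$ be the difference of two solutions, so that
$H_i(-1)=0$. Replace $a$ by $aq$ in the first line of \eqref{star} and then
set $a=-q^m$, with $m\ge0$. We find that
\[
(1-q^{m+1})\bigl(H_i(-q^m)\bigr)_{i}=M_m\bigl(H_i(-q^{m+1})\bigr)_{i}
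\]
for a $k\times k$ matrix $M_m$ congruent to the identity modulo $q$. By
induction $H_i(-q^m)=0$ for all $i$ and all $m\ge0$. Suppose that
$H_i=\sum_{j\ge j_0}h_j(q)a^j$, where $h_{j_0}\ne0$ has order $v$ in $q$.
For $m>v$ the series $H_i(-q^m)$ then has order exactly $v+mj_0$, a
contradiction. So every $H_i$ is zero.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gf}]
For $0\le i\le k+1$, write the right-hand side as
\[
F_i=\frac1{(q)_\infty}\sum_{n\in\Z}(-1)^nq^{kn^2+(k-i+1)n}t_n,
\qquad t_n=a^n(-1/a)_n(-aq^{n+1})_\infty.
\]
For all $n\in\Z$ we have $(a+q^n)t_n=(1+aq^{n+1})t_{n+1}$, and hence
$t_{-n}=q^nt_n$ by induction. The substitution $n\mapsto-n$ now gives
$F_{k+1}=F_k$. The same two relations show that $(a+q^n)t_n$ is invariant
under $n\mapsto-n-1$, so
\[
(q)_\infty(F_0+aF_1)=\sum_{n\in\Z}(-1)^nq^{kn(n+1)}(a+q^n)t_n=0.
\]
At $a=-1$ we have $t_0=(q)_\infty$ and $t_n=0$ for $n\ne0$, so $F_i(-1)=1$.
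Finally,
\[
(1+a)t_n(a/q)=(1+aq^{-n})(1+aq^n)t_n(a)=(1+a^2+aq^n+aq^{-n})t_n(a).
\]
Thus \eqref{star} holds term by term, and Proposition \ref{char} applies.
\end{proof}

\section{Paths and ranks}

Together with Proposition \ref{paths}, the next statement gives
$\overline C_{k,i}(n,j)=\overline E_{k,i}(n,j)$. The possibility of a
recursive proof in Burge's manner is noted in \cite[Section 4]{CM}, and the
removal of overlines below is the one used in \cite[Section 2]{CM}.

\begin{proposition}\label{ranks}
The Frobenius representations with $N$ columns and all successive ranks in
$I_i=[2-i,2k-i-1]$ have generating function $w_Nu_i(N)$.
\end{proposition}

\begin{proof}
Let $O\subseteq\{1,\dots,N\}$ be the set of overlined positions in the
bottom row, and put
\[
\alpha_r=x_r-(N-r),\qquad \beta_r=y_r-\#\{s\in O:s>r\}.
\]
This is a bijection from all arrays with $N$ columns to the triples
$(O,\alpha,\beta)$ in which $O$ is any subset and $\alpha,\beta$ are any
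non-increasing sequences of $N$ nonnegative integers. The $r$th rank is
$\alpha_r-\beta_r$, whatever $O$ is. Moreover $j=N-|O|$ and
\[
n=\binom{N+1}2+\sum_{s\in O}(s-1)+|\alpha|+|\beta|.
\]
Summing over $O$, the generating function is $w_Nc_i(N)$, where $c_i(N)$ is
the sum of $q^{|\alpha|+|\beta|}$ over the pairs with
$\alpha_r-\beta_r\in I_i$ for all $r$. Use this definition for $i=k+1$ as
well. Since $I_{k+1}=-I_k$, exchanging $\alpha$ and $\beta$ gives
$c_{k+1}=c_k$. Clearly $c_i(0)=1$.

Let $N\ge1$. Subtracting $1$ from every entry of $\alpha$ shows that the
pairs with $\alpha_N>0$ contribute $q^Nc_{i+1}(N)$. For $i=1$ every pair is
of this kind, which gives \eqref{R1}. For $2\le i\le k$, the pairs with
$\beta_N>0$ likewise contribute $q^Nc_{i-1}(N)$, and those with both
$\alpha_N>0$ and $\beta_N>0$ contribute $q^{2N}c_i(N)$. The pairs with
$\alpha_N=\beta_N=0$ contribute $c_i(N-1)$, because $0\in I_i$.
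Inclusion--exclusion gives \eqref{R2}. Hence $c_i=u_i$.
\end{proof}

\section{Paths and multiplicity conditions}

Let $\cB_i(a)=\sum_{n,j}\overline B_{k,i}(n,j)a^jq^n$. By Proposition
\ref{char}, the equality $\overline B_{k,i}(n,j)=\overline E_{k,i}(n,j)$
amounts to the following.

\begin{proposition}\label{mult}
The series $\cB_1,\dots,\cB_k$ satisfy \eqref{star}.
\end{proposition}

In an overpartition, the parts of size $\ell+1$ and the non-overlined parts
of size $\ell$ form a block of consecutive parts. The difference condition
fails for $\lambda_m,\dots,\lambda_{m+k-1}$ exactly when these $k$ parts
lie in one such block, for some $\ell\ge0$. As $i\le k$, it follows that
$\cB_i$ counts the overpartitions with
\begin{equation}\label{condB}
g_1+e_1\le i-1,\qquad g_\ell+g_{\ell+1}+e_{\ell+1}\le k-1\quad(\ell\ge1).
\end{equation}
For $0\le i\le k$, let $\cG_i(a)$ count in the same way the overpartitions
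with
\begin{equation}\label{condG}
g_1\le i-1,\qquad g_\ell+g_{\ell+1}+e_\ell\le k-1\quad(\ell\ge1).
\end{equation}
In particular $\cG_0=0$. This is the family studied in \cite{CSS}, and
\eqref{shift} below is a combinatorial form of the relation defining
$J_{k,i}$ in terms of $H_{k,i}$. As in \eqref{star}, we set
$\cB_0=-a\cB_1$ and $\cB_{k+1}=\cB_k$.

\begin{lemma}\label{key}
We have $\cB_i(-1)=1$ for $1\le i\le k$, and
\begin{align}
\cB_i(a/q)&=\cG_i(a)+a\cG_{i-1}(a)&&(1\le i\le k),\label{shift}\\
(1+a)\cG_i(a)&=\cB_i(a)+a\cB_{i+1}(a)&&(0\le i\le k).\label{swap}
\end{align}
\end{lemma}

\begin{proof}
Lower each overlined part by $1$, discarding $\overline1$ if it is present.
For a fixed value $e$ of $e_1$, this maps the solutions of \eqref{condB}
bijectively onto the solutions of \eqref{condG} with $i-e$ in place of $i$.
The weight drops by $j$ and the number of overlined parts by $e$. This
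proves \eqref{shift}.

Both sides of \eqref{swap} vanish for $i=0$, so let $i\ge1$. We fix the
underlying ordinary partition $\mu$ and count the ways to overline it. In
terms of the multiplicities of $\mu$, the two sets of conditions read
\begin{align*}
\eqref{condB}:&\quad f_1\le i-1,&
f_\ell+f_{\ell+1}&\le k-1+e_\ell,\\
\eqref{condG}:&\quad f_1\le i-1+e_1,&
f_\ell+f_{\ell+1}&\le k-1+e_{\ell+1}.
\end{align*}
Since $e_\ell\le f_\ell$, each of them implies that $f_\ell\le k-1$ and
$f_\ell+f_{\ell+1}\le k$ for all $\ell\ge1$. We consider only partitions
$\mu$ with these two properties. Call $\ell\ge1$ \emph{tight} if
$f_\ell+f_{\ell+1}=k$; in that case both $\ell$ and $\ell+1$ occur in
$\mu$. Apart from the bound on $f_1$, condition \eqref{condB} says exactly
that $\ell$ is overlined for each tight $\ell$, and \eqref{condG} says
exactly that $\ell+1$ is overlined for each tight $\ell$. All other sizes
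are free. So if $\mu$ has $d$ different part sizes, of which $t$ are tight,
then under either rule its overlinings have total weight
\[
W(\mu)=a^t(1+a)^{d-t}q^{|\mu|}.
\]

It remains to impose the bound on $f_1$. Both conditions allow
$f_1\le i-1$. Condition \eqref{condG} also allows $f_1=i$, provided that
the size $1$ is overlined. That size was free, as it is not of the form
$\ell+1$. Therefore
\[
\cB_i=\sum_{\mu:\,f_1\le i-1}W(\mu),\qquad
\cG_i=\cB_i+\frac a{1+a}\sum_{\mu:\,f_1=i}W(\mu).
\]
The last sum is $\cB_{i+1}-\cB_i$, including for $i=k$, when it is empty.
This proves \eqref{swap}. Finally, the largest part of a nonempty $\mu$ is
not tight, so $W(\mu)$ vanishes at $a=-1$. Hence $\cB_i(-1)=1$.
\end{proof}

\begin{example}
Let $k=i=3$ and $\mu=(5,3,2,2,1)$. The tight sizes are $1$ and $2$.
Condition \eqref{condB} forces $\overline1$ and $\overline2$, whereas
\eqref{condG} forces $\overline2$ and $\overline3$. In both cases the total
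weight is $a^2(1+a)^2q^{13}$.
\end{example}

\begin{proof}[Proof of Proposition \ref{mult}]
Multiply \eqref{shift} by $1+a$ and apply \eqref{swap} twice:
\[
(1+a)\cB_i(a/q)=(\cB_i+a\cB_{i+1})+a(\cB_{i-1}+a\cB_i).
\]
Together with $\cB_i(-1)=1$, this is \eqref{star}.
\end{proof}

\section{Paths and Durfee dissections}

The remaining equality is
$\overline D_{k,i}(n,j)=\overline E_{k,i}(n,j)$. For $k=1$ only the empty
overpartition and the empty path occur, so let $k\ge2$. By Proposition
\ref{paths}, the following is enough.

\begin{proposition}\label{durfee}
Among the overpartitions dissected into $i-1$ squares and then $k-i$
rectangles, those whose first figure has size $N$ have generating function
$w_Nu_i(N)$.
\end{proposition}

We use three linear operators on sequences $(h(N))_{N\ge0}$, with the
convention $h(-1)=0$:
\begin{gather*}
(Xh)(N)=q^Nh(N),\qquad
(Lh)(N)=\sum_{m=0}^N\frac{q^{m^2}}{(q)_{N-m}}\,h(m),\\
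(\Delta h)(N)=(q^N+q^{-N})h(N)-q^{-N}h(N-1).
\end{gather*}
In this notation \eqref{R1} and \eqref{R2} become $u_1=Xu_2$ and
$\Delta u_i=u_{i-1}+u_{i+1}$. The operator $L$ is familiar from the Bailey
chain \cite{An84}, and $\Delta$ is a form of the rank one difference Toda
operator, whose connection with sums of this type is studied in
\cite{FFJMM}. We need only the following computation.

\begin{lemma}\label{comm}
$\Delta L=L\Delta=XL+LX^{-1}$.
\end{lemma}

\begin{proof}
Let $0\le m\le N$. The coefficients of $h(m)$ in $(\Delta Lh)(N)$ and in
$(L\Delta h)(N)$, divided by $q^{m^2}/(q)_{N-m}$, are respectively
\[
q^N+q^{-N}-q^{-N}(1-q^{N-m})\quad\text{and}\quad
q^m+q^{-m}-q^m(1-q^{N-m}).
\]
Both equal $q^N+q^{-m}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{durfee}]
The generalized Durfee square has size $N$ exactly when the first $N$ rows
consist, for some $r$, of $N-r$ overlined parts and $r$ non-overlined parts
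$\ge N$, and the other rows form an ordinary partition with parts $\le N$.
Since $\binom{N-r+1}2+Nr=\binom{N+1}2+\binom r2$, formula \eqref{qbin}
shows that the first $N$ rows are generated by
\[
\sum_{r=0}^N\frac{a^{N-r}q^{\binom{N-r+1}2}}{(q)_{N-r}}\cdot
\frac{q^{Nr}}{(q)_r}=\frac{w_N}{(q)_N}.
\]
Let $N=n_1\ge\dots\ge n_{k-1}\ge0$ be the sizes of the successive figures.
For $s\ge2$, the square in the $s$th figure occupies $n_s$ rows with
lengths in $[n_s,n_{s-1}]$, which are generated by
$q^{n_s^2}\qbinom{n_{s-1}}{n_s}$. For $s\ge i$, the last row of the
rectangle gives a further factor $q^{n_s}$. As in \cite[(2.1)]{CM}, the
generating function is therefore $w_Nd_i(N)$, where
\[
d_i(N)=\sum_{N=n_1\ge\dots\ge n_{k-1}\ge0}
\frac{q^{n_2^2+\dots+n_{k-1}^2+n_i+\dots+n_{k-1}}}
{(q)_{n_1-n_2}\cdots(q)_{n_{k-2}-n_{k-1}}(q)_{n_{k-1}}}.
\]
With $\delta=(1,0,0,\dots)$, this says that
\[
d_i=L^{i-1}(XL)^{k-i}\delta.
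\]
Clearly $d_i(0)=1$ and $d_1=Xd_2$. For $2\le i\le k$, Lemma \ref{comm}
gives
\[
\Delta d_i=L^{i-2}(XL+LX^{-1})(XL)^{k-i}\delta
=d_{i-1}+L^{i-1}X^{-1}(XL)^{k-i}\delta.
\]
The last term is $d_{i+1}$ if $i<k$. It is $d_k$ if $i=k$, because
$X^{-1}\delta=\delta$. Thus the $d_i$ satisfy \eqref{R1} and \eqref{R2},
and $d_i=u_i$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\section{Conclusion}

Propositions \ref{paths}, \ref{ranks} and \ref{durfee} give a little more
than Theorem \ref{main}: they match the number of peaks with the number of
columns and with the size of the first Durfee figure. The proof is not
bijective, however. It also does not treat two further statistics of
\cite{CM} that lie outside Theorem \ref{main}, namely the length of a
multiplicity sequence and the relative heights of peaks.

At $a=0$, Theorems \ref{main} and \ref{gf} and Jacobi's triple product
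identity give Theorem \ref{classical}. The overlines are essential even for
this case, since the difference equation in \eqref{star} says nothing at
$a=0$ and its solution is fixed at $a=-1$. It would be interesting to know
whether the families of \cite{CLM} and \cite{LM} can be handled in the same
way.

\end{document}
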